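\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Ecal}{\mathcal E}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Kbar}{\bar K}
\newcommand{\Fab}{F^{\mathrm{ab}}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Uniform Rank Bounds in Unramified Abelian Towers]
{Uniform Rank Bounds for Elliptic Surfaces in Unramified Abelian Towers}
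\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a curve over a number field $K$ whose Jacobian has no nonzero
isogeny factor with everywhere potentially good reduction. We prove that the
rank of a non-isotrivial elliptic surface $\Ecal\to C$ defined over $K$ is
bounded, on all unramified abelian covers of $C$ at once, by a polynomial in
the degree $N$ of the conductor of $\Ecal$. The polynomial depends only on
$C/K$. If $C$ is an elliptic curve with nonintegral $j$-invariant, new rank
appears in the multiplication-by-$n$ tower only at levels $O(N)$, and the rank
over $K$ is $O(N^2)$ for every $n$. For arbitrary $C$ we obtain a polynomial
bound on the covers of $p$-power degree. All results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

How much can the Mordell--Weil rank of an elliptic surface increase when its
base is replaced by a cover? One may ask for an answer that is uniform in the
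cover, uniform in the surface, or both. For unramified abelian covers, answers
of the first two kinds are known. This paper gives one of the third kind.

Let $K$ be a number field, let $C/K$ be a curve of genus $g\ge1$ with Jacobian
$J$, and let $\Ecal\to C$ be an elliptic surface over $K$ with nonconstant
$j$-invariant. Write $E$ for its generic fiber and $N$ for the degree of its
conductor. Let $\Fab$ be the maximal unramified abelian extension of
$F=\Kbar(C)$. Following \cite{DT}, we call a character of $\Gal(\Fab/F)$
\emph{active} if it occurs in $E(\Fab)\otimes\Kbar$.

We say that $J$ is \emph{$r$-degenerate} if there are $r$ finite places of
$\Kbar$ such that no nonzero abelian subvariety of $J_{\Kbar}$ has potentially
good reduction at all of them.

\begin{theorem}\label{thm:main}
Suppose that $J$ is $r$-degenerate. There is a constant $c=c(C/K)$ such that,
for every $\Ecal$ as above, every active character has order at most $cN^r$.
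Consequently, if $C'\to C$ is an unramified abelian cover defined over $K$,
with geometric Galois group $A$, then
$$
 \rank E(K(C'))\le
 \left(\begin{array}{c}\textup{Number of $G_K$-orbits of characters}\\
 \textup{of $A$ of order at most $cN^r$}\end{array}\right)\cdot(N+4g-4).
$$
Moreover $\rank E(\Fab)\le (cN^r)^{2g+1}(N+4g-4)$.
\end{theorem}

The hypothesis holds with some $r\le g$ unless $J$ has a factor with
everywhere potentially good reduction. It holds with $r=1$ if $C$ is a Mumford
curve at some place, or if $J$ is geometrically simple and fails to have
potentially good reduction somewhere. By Fontaine's theorem \cite{Fontaine},
it holds with some $r$ for every curve over $\QQ$ with semistable Jacobian.
Nothing is assumed about the reduction of $\Ecal$ at any place of $K$.

Silverman \cite[Theorem 1]{Silverman} proved, assuming the Tate conjecture,
that
\begin{equation}\label{eq:silverman}
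 \rank E(K(C'))\le(\text{Number of $G_K$-orbits of $A$})\cdot(N+4g-4).
\end{equation}
Ellenberg \cite{Ellenberg} removed the conjecture, and P\'al \cite{Pal}
obtained refinements by Hodge theory. These bounds are uniform in $\Ecal$, but
they grow with the cover. Recently Dolce and Tropeano \cite{DT} proved a
general theorem which implies that $E(\Fab)$ is finitely generated. Their
argument reduces the surface modulo auxiliary primes, and its constants depend
on the surface. Since $A$ and its dual have the same number of orbits,
Theorem~\ref{thm:main} says that the orbits of order greater than $cN^r$ can
be discarded from \eqref{eq:silverman}. The resulting bound is independent of
the cover, and it involves neither the height of $\Ecal$ nor its primes of bad
reduction.

The statement is simplest when $C$ is an elliptic curve. Let $K_n$ be the
extension of $K(C)$ given by $[n]:C\to C$.

\begin{theorem}\label{thm:elliptic}
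Let $C/K$ be an elliptic curve whose $j$-invariant is not an algebraic
integer. There is a constant $c=c(C/K)$ such that, for all $\Ecal$ and all
$n\ge1$,
$$
 \rank E(K_n)\le cN\cdot\#\{d: d\mid n,\ d\le cN\}\le c^2N^2.
$$
\end{theorem}

In \cite{Silverman} the corresponding bound counts all divisors of $n$, which
accounts for the growth $n^{\kappa/\log\log n}$ found there. We also show that
the average over $n$ of the rank is $O(N\log 2N)$.

For an arbitrary base curve we can treat one prime at a time.

\begin{theorem}\label{thm:primary}
Let $C/K$ be any curve of genus $g\ge1$ and let $p$ be a prime. There is a
constant $c=c(C/K,p)$ such that, for every $\Ecal$, the $p$-part of the order
of every active character is at most $cN^{6g}$. Hence
$$
 \rank E(\Kbar(C'))\le (cN^{6g})^{2g}(N+4g-4)
$$
for every unramified abelian cover $C'\to C$ of $p$-power degree.
\end{theorem}

Two natural questions are not settled here.
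\begin{itemize}
\item Does Theorem~\ref{thm:main} hold with no hypothesis on $J$? To get a
bound depending only on $C/K$ and $N$, what is missing is a bound for the
primes that divide the order of an active character.
\item Can $cN^r$ be replaced by a constant?
\end{itemize}

The proofs are $p$-adic. Suppose that an element $\sigma$ of an inertia group
moves an active character $\chi$ to $\chi\psi$, where $\psi$ has large order
$m$. We show that an eigenvector $P$ of $\sigma$ has an analytic elliptic
logarithm on all but $O(N)$ of the $m$ sheets of the cover defined by $\psi$.
The function $\Delta\cdot(\log P)^{12}$ then vanishes at the singular fibers
on nearly every sheet. On the other hand, its zeros can be counted from its
slopes at the boundary of the exceptional sheets, and these slopes are
controlled by the Manin map of $P$, which has few poles on those sheets.

Comparing the slopes of a $p$-adic integral and its integrand on annuli, in
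order to obtain bounds that survive bad reduction, is an idea of Stoll
\cite{Stoll} and of Katz, Rabinoff and Zureick-Brown \cite{KRZB}. For another
use of the zeros and poles of the Manin map, see Ulmer and Voloch \cite{UV}.
In Section~\ref{sec:primary} we use Coleman's description \cite{Coleman} of
the Hodge--Tate map, and Boxall's device \cite{Boxall} of moving a torsion
point by a high power of a Galois element.

\section{Characters and the Manin Map}

\subsection{Notation}
The following notation is used along with that of the introduction.
\begin{itemize}
\item[$S$] the set of points of $C(\Kbar)$ under singular fibers of $\Ecal$.
\item[$j$] the $j$-invariant of $E$, a nonconstant function on $C$.
\item[$\delta$] the degree of the minimal discriminant of $E$. We have
$1\le|S|\le N\le\delta$ and $\deg j\le\delta$.
\item[$\Pi$] the group $\Gal(\Fab/F)$. Its characters are understood to be
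continuous, with values in the roots of unity of $\Kbar$.
\item[$M_\chi$] the $\chi$-eigenspace of $\Pi$ in $M=E(\Fab)\otimes\Kbar$.
\item[$\CC_p$] the completion of $\Kbar$ at a chosen place above $p$, with
$|p|=1/p$. Once a place is chosen, we extend the scalars of $M$ to $\CC_p$.
\end{itemize}
The curve $C$ and its covers are smooth, projective and geometrically
connected. Constants implied by $O$ and $\ll$ depend only on $C/K$ and on the
places or primes under discussion. To bound the orders of active characters we
may enlarge $K$, provided that the extension does not depend on $\Ecal$.

An element $\sigma\in\Gal(\Fab/K(C))$ acts \emph{linearly} on $M$ through the
first factor. It carries $M_\chi$ to $M_{{}^\sigma\chi}$, where
${}^\sigma\chi(a)=\chi(\sigma^{-1}a\sigma)$. This action on characters factors
through $G_K$. Kummer theory identifies the characters with the torsion points
of $J$, and the two actions of $G_K$ differ by the cyclotomic character. Since
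$M$ is defined over $\QQ$, whether $\chi$ is active depends only on its
kernel. So both actions preserve the set of active characters.

\subsection{Two Standard Tools}
The first is the cohomological form of \eqref{eq:silverman}; compare
\cite{Ellenberg}.

\begin{proposition}\label{prop:orbits}
For every $\chi$ we have $\dim M_\chi\le N+4g-4$. If $C'$ and $A$ are as in
Theorem~\ref{thm:main}, then $\rank E(K(C'))$ is at most $N+4g-4$ times the
number of $G_K$-orbits of active characters of $A$.
\end{proposition}

\begin{proof}
Let $\iota:C\setminus S\to C$ be the inclusion. After extension of scalars,
the Kummer map embeds $M_\chi$ in
$H^1(C_{\Kbar},\iota_*V_\ell E\otimes\chi^{-1})$. The groups $H^0$ and $H^2$
vanish because $j$ is nonconstant, so the Grothendieck--Ogg--Shafarevich
formula gives dimension $N+4g-4$. A Galois-invariant vector is determined by
one of its components in each orbit, which proves the second assertion.
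\end{proof}

The second tool is the Manin map. Choose an invariant differential $\eta$ on
$E$, and let $\Delta$ be the associated discriminant. In a local coordinate
$t$, the periods of $\eta$ are the solutions of the Picard--Fuchs operator
$$
 \Lcal y=(y''+a_1y'+a_0y)\,dt^2,
$$
which in this form does not depend on $t$. Replacing $\eta$ by $\phi\eta$
replaces $\Delta$ by $\phi^{-12}\Delta$ and $\Lcal$ by $\phi\Lcal\phi^{-1}$.
For the differential $\Delta^{1/12}\eta$, the operator is the pullback by $j$
of a fixed Fuchsian operator over $\QQ$ with singular points $0,1728,\infty$.

Manin \cite{Manin} showed that $\mu(P)=\Lcal\int_O^P\eta$ is a rational
expression in the coordinates of $P$ and their derivatives. Thus $\mu$ is a
homomorphism from sections over a cover $X$ to rational quadratic
differentials on $X$. We extend it linearly to $M$.

\begin{proposition}\label{prop:manin}
\textup{(a)} The map $\mu$ is injective on $M$.

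\textup{(b)} There is a set $S_1\subset C(\Kbar)$ with $|S_1|\le5\delta+2g$
such that, for all $P\in M$, the poles of $\Delta\mu(P)^{12}$ lie above $S_1$
and have order at most $24$.

\textup{(c)} Consider an annulus over $\CC_p$ with coordinate $z$ and a
nonconstant map to $C$. Put $\theta=z\,d/dz$ and write
$\Lcal y=(\theta^2y+b_1\theta y+b_0y)(dz/z)^2$. On the skeleton of the annulus
we have $|b_0|,|b_1|\le c_0$, where $c_0\ge1$ depends only on $p$.
\end{proposition}

\begin{proof}
For (a) and (b) we may work over $\CC$.

(a) If $\sum c_i\mu(P_i)=0$, then $\sum c_i\int_O^{P_i}\eta$ is a constant
combination of periods. So the monodromy cocycles of the $P_i$ satisfy the
same linear relation in the first cohomology of the period lattice, tensored
with $\CC$. A section with trivial cohomology class is infinitely divisible in
a finitely generated group. Hence independent sections have independent
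classes, and $\sum c_iP_i=0$.

(b) Let $S_1$ consist of $S$, the points where $j\in\{0,1728\}$, and the zeros
of $dj$. The Hurwitz formula bounds its size. Near a given point use a minimal
equation. Then $\Delta$ is holomorphic, and a multiple of any section meets
the identity component and has a holomorphic logarithm. The operator $\Lcal$
has regular singularities and is nonsingular outside $S_1$. So $\mu(P)$ has at
most double poles, all above $S_1$.

(c) By the description of $\Lcal$ as a pullback, $b_0$ and $b_1$ are fixed
polynomials over $\QQ$ in
$$
 \frac{\theta j}{j},\quad\frac{\theta j}{j-1728},\quad
 \frac{\theta^2j}{\theta j},\quad\frac{\theta\Delta}{\Delta},\quad
 \theta\Bigl(\frac{\theta\Delta}{\Delta}\Bigr).
$$
On the skeleton, $|\theta h|\le|h|$ for every meromorphic function $h$.
\end{proof}

\section{Small Sections and Their Logarithms}

Fix a place of $\Kbar$ above $p$. We use Berkovich curves over $\CC_p$, for
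which see \cite{BPR,Thuillier}, and we write $\Hcal(x)$ for the completed
residue field at $x$. If $h$ is a nonzero meromorphic function, then $\log|h|$
is piecewise linear. Its slopes at a point of type~2 are, up to sign, the
coefficients of the divisor of the reduction of $h$, after $h$ is scaled to
have absolute value $1$. A point of type~3 has an annular neighborhood on
whose skeleton $\log|h|$ is linear. If $\Omega$ is an open subset of a
projective curve, bounded by finitely many points of type~3, and $h$ is
meromorphic near $\overline\Omega$ and nonzero on each component, then
\begin{equation}\label{eq:slope}
 \sum_{\text{ends of }\Omega}(\text{outward slope of }\log|h|)
 =\sum_{x\in\Omega(\CC_p)}\operatorname{ord}_x h .
\end{equation}

Let $X\to C_{\Kbar}$ be an unramified abelian cover. We regard
$P\in E(\Kbar(X))$ as a section of the N\'eron model over $X$.

\begin{definition}
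The section $P$ is \emph{small} at $x\in X^\an$ if $n!\,P(x)\to O$ as
$n\to\infty$ in the group of $\Hcal(x)$-points of the fiber.
\end{definition}

Near $x$, a thin tube around the zero section is an open subgroup, which the
formal logarithm identifies with a family of additive discs. A section is
small at $x$ exactly when a positive multiple of it lies in this tube at $x$.
So smallness is an open condition, and where $P$ is small it has a canonical
logarithm $\log P$, an analytic section of the Lie algebra of the N\'eron
model. We use $\eta$ to regard it as a function. Manin's formula is an
identity of formal power series in the formal group, so
\begin{equation}\label{eq:logmanin}
 \Lcal\log P=\mu(P).
\end{equation}

A vector in $E(\Kbar(X))\otimes\CC_p$ is called small on a set if it is a
linear combination of sections that are small on that set. This can be tested
one point at a time, because the subspaces involved are defined over $\QQ$.
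The logarithm and \eqref{eq:logmanin} extend by linearity.

Suppose that $x$ does not lie above $S$. There are two cases.

\emph{The good case, $|j(x)|\le1$.} Here $E$ has good reduction over a finite
extension of $\Hcal(x)$, and $P$ is small if and only if its reduction is
torsion.

\emph{The Tate case, $|j(x)|>1$.} On an \'etale cover of degree at most two of
a neighborhood of $x$, we have $E=\GG_m/q^\ZZ$ with $|q|=|j|^{-1}$, and $P$
lifts locally to an invertible function $f$. The section is small when
$|f^b/q^a-1|<1$ at $x$ for some integers $a$ and $b>0$. This holds if and only
if
\begin{equation}\label{eq:tate}
 \log|f|\,/\log|q|\quad\text{is constant near $x$.}
\end{equation}
Indeed, a constant ratio is a rational number $a/b$. Then $|f^b/q^a|=1$ near
$x$, so the reduction of $f^b/q^a$ lies in $\bar\FF_p^*$ and is a root of
unity. The converse is clear.

\begin{lemma}\label{lem:small}
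\textup{(a)} Every section is small at the points of type~$4$, and at the
points of type~$1$ not above $S$.

\textup{(b)} If $x$ has type~$3$ or lies above $S$, the group of sections
modulo those small at $x$ has rank at most one.

\textup{(c)} A section that is small at the points of type~$2$ on a segment
ending at a point $x$ of type~$3$ is small at $x$.

\textup{(d)} If $x_0\in C^\an$ has type~$2$ and $\gamma$ belongs to the
inertia group of $\Hcal(x_0)$, then $\gamma^{12}P-P$ is small above $x_0$.
\end{lemma}

\begin{proof}
If $x$ is not of type~2, the residue field of $\Hcal(x)$ is $\bar\FF_p$, so in
the good case every section is small. In the Tate case, $|f|$ and $|q|$ are
constant near points of types 1 and 4. Near a point of type~3 their logarithms
are affine functions of one variable, with rational coefficients if we take
logarithms to the base $p$, and \eqref{eq:tate} asks that they be
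proportional. Above $S$ the identity component of the fiber is $\GG_a$, where
every point is small, or $\GG_m$, where the small points are the units. This
proves (a), (b) and (c).

For (d), in the good case inertia acts on the reduced curve through its
automorphism group, whose exponent divides $12$. In the Tate case $\gamma^2$
commutes with the uniformization. Since $f(x)$ is a constant times a unit, the
quotient $\gamma^2f(x)/f(x)$ reduces to $1$.
\end{proof}

\section{Vectors That Are Small on Most Sheets}\label{sec:sheets}

Let $\chi$ and $\psi$ be characters, with $\psi$ of order $m$. Let $Y\to C$ be
the cover cut out by $\psi$, let $X\to C$ be the cover cut out by $\chi$ and
$\psi$ together, and put $B=\Gal(X/Y)$. The space
$$
 W=\bigoplus_{i\bmod m}M_{\chi\psi^i}
$$
is the $\chi$-eigenspace of $B$ in $E(\Kbar(X))\otimes\CC_p$. For
$\Omega\subset Y^\an$, let $W(\Omega)$ be the subspace of vectors that are
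small at all points above $\Omega$.

A \emph{sheet} is an open set $U\subset Y^\an$, not necessarily connected,
that is bounded by finitely many points of type~3 and maps isomorphically onto
an open subset of $C^\an$. Its $m$ translates under $\Gal(Y/C)$ are disjoint.

If $y\in Y^\an$ has type~3 or lies above $S$, then
\begin{equation}\label{eq:onepoint}
 \dim W/W(\{y\})\le1.
\end{equation}
This follows from Lemma~\ref{lem:small}(b), since $\chi$ occurs at most once
in a representation of $B$ induced from a character of a subgroup. The next
estimate is independent of the orders of $\chi$ and $\psi$.

\begin{proposition}\label{prop:local}
If $U_1,\dots,U_s$ are sheets with disjoint images in $C^\an$, then
$$
 \sum_i\dim W(\partial U_i)/W(\overline U_i)\le4g+3|S|.
$$
\end{proposition}

\begin{proof}
Let $U$ be one of the sheets. Let $\Gamma_1\subset E(\Kbar(X))$ be the group
of sections that are small above $\partial U$ and above the points of $U$
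lying over $S$. Let $\Gamma_0$ be the group of sections small above
$\overline U$, and let $d(U)$ be the multiplicity of $\chi|_B$ in the lattice
$\Gamma_1/\Gamma_0$. By \eqref{eq:onepoint}, it suffices to prove that
$\sum d(U_i)\le4g+2|S|$.

For $x\in X^\an$ of type~2 we define a homomorphism from $E(\Hcal(x))$ to a
free abelian group $\Lambda_x$. In the good case we take the reduction modulo
torsion. The target is finitely generated by the Lang--N\'eron theorem, since
constant points over $\bar\FF_p$ are torsion. In the Tate case we take the
divisor of the scaled reduction of $f$, modulo rational multiples of the
corresponding divisor for $q$. Small points map to zero.

We claim that a section $P\in\Gamma_1$ that vanishes in $\Lambda_x$ for all
$x$ of type~2 above $U$ belongs to $\Gamma_0$. The set $\Xi$ of points above
$\overline U$ at which $P$ is not small is compact. It avoids the points above
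$\partial U$ and $S$, and it consists of points of types 2 and 3 in the Tate
case. If it is nonempty, choose $x\in\Xi$ with $|j(x)|$ maximal. Near $x$ we
have $\log|f|=a\log|q|+c$ for constants $a$ and $c$. This is the hypothesis if
$x$ has type~2, and it follows from the hypothesis by linearity if $x$ has
type~3. By \eqref{eq:tate}, we have $c\ne0$, and $|q|$ is not constant near
$x$. The slopes of $\log|q|$ at $x$ sum to zero, so $|q|$ strictly decreases
in some direction. Nearby points in that direction lie in $\Xi$ and have
larger $|j|$. This contradiction proves the claim.

It follows that $\Gamma_1/\Gamma_0$ embeds in a finite sum of groups
$\Lambda_x$. Choose a prime $\ell\ne p$, congruent to $1$ modulo the order of
$\chi$, and so large that for each sheet two conditions hold.
\begin{itemize}
\item The embedding remains injective modulo $\ell$.
\item Every $P\in\Gamma_1$ lies in $\ell E(\Hcal(x))$ for all $x$ near the
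points above $\partial U$.
\end{itemize}
The second can be arranged because, near these points, a fixed multiple of
$\Gamma_1$ lies in the tube around the zero section, which is
$\ell$-divisible.

Let $\bar\chi$ be the reduction of $\chi$ at a place above $\ell$, and put
$\Fcal=E[\ell]\otimes\bar\chi^{-1}$ on $C^\circ=(C\setminus S)_{\CC_p}$. Let
$\mathcal R$ be the first direct image of $\Fcal$ from the \'etale site of
$C^{\circ,\an}$ to its underlying topological space. Its stalk at $x_0$ is
$H^1(\Hcal(x_0),\Fcal)$ \cite[\S4.2]{Berkovich}. That space has cohomological
dimension at most one, so the Leray spectral sequence and the comparison
theorem \cite[\S7.5]{Berkovich} give
$$
 \dim H^0(\mathcal R)\le\dim H^1(C^\circ,\Fcal)\le2(2g+|S|).
$$
The last inequality comes from counting generators of $\pi_1(C^\circ)$.

An element of the $\bar\chi$-eigenspace of $\Gamma_1/\ell\Gamma_1$ has a
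Kummer class with coefficients in $\Fcal$ on the preimage of $C^\circ$ in $Y$.
Restricting it to $U$ gives a section of $\mathcal R$ over the image of $U$.
By the second condition this section extends by zero to $C^{\circ,\an}$. If
the section is zero, then by the first condition the element maps to zero in
$(\Gamma_1/\Gamma_0)\otimes\FF_\ell$. Each sheet therefore supplies a subspace
of $H^0(\mathcal R)$ of dimension at least $d(U_i)$. These subspaces have
disjoint supports, so their sum is direct.
\end{proof}

\begin{proposition}\label{prop:sparse}
Let $\chi$ be active. Let $\sigma\in\Gal(\Fab/K(C))$ preserve the chosen place
of $\Kbar$, and suppose that
$$
 {}^\sigma\chi=\chi\psi\qquad\text{and}\qquad{}^\sigma\psi=\psi.
$$
Let $U$ be a $\sigma$-stable sheet and put $b=\dim W/W(\overline U)$. Then
some nonzero $P\in W$ is small above the closures of all but at most $b$ of
the $m$ translates of $U$.
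\end{proposition}

\begin{proof}
The element $\sigma$ acts on $X^\an$ and $Y^\an$ and respects smallness, so it
preserves $W$ and $W(\overline U)$. For $a\in\Pi$ we have
$\sigma^{-1}a\sigma=\psi(a)\,a$ on $W$, as one checks on each
$M_{\chi\psi^i}$. Let $P\in W$ be an eigenvector of $\sigma$ with eigenvalue
$\alpha$. Then $aP$ is an eigenvector with eigenvalue $\psi(a)^{-1}\alpha$. As
$a$ runs over representatives of $\Pi/\ker\psi$, these $m$ eigenvalues are
distinct. Hence at most $b$ of the vectors $aP$ are nonzero in
$W/W(\overline U)$. For every other $a$, the vector $P$ is small above
$a^{-1}\overline U$.
\end{proof}

Given $0\ne P\in W$ and a nonzero holomorphic differential $\omega$ on
$C_{\CC_p}$, we put
\begin{equation}\label{eq:HG}
 H=\Delta\cdot(\log P)^{12},\qquad G=\Delta\cdot\bigl(\mu(P)/\omega^2\bigr)^{12}.
\end{equation}
These functions do not depend on $\eta$. They are eigenfunctions for $B$, so
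their absolute values and divisors descend to $Y$, where \eqref{eq:slope}
applies to them by taking norms. We shall use the following properties, which
come from Proposition~\ref{prop:manin} and \eqref{eq:logmanin}.
\begin{itemize}
\item The function $G$ is rational and nonzero. It has $O(\delta)$ poles on
any sheet, with a constant depending only on $g$.
\item The function $H$ is analytic where $P$ is small and is not identically
zero on any open set. Its divisor there is at least the pullback of the
minimal discriminant.
\end{itemize}

\section{Covers at a Place of Degeneration}

From now on we take $K$ large enough that, at each place $v$ under discussion,
$C$ has a regular semistable model $\Ccal$ whose components are smooth and
geometrically irreducible and whose nodes are rational. Its dual graph is a
skeleton $\Sigma\subset C^\an$, fixed pointwise by the decomposition group.
Each edge is the skeleton of an annulus $|\pi|<|t|<1$, where $\pi$ is a
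uniformizer of $K_v$. For an open interval $I$ in an edge, let $A(I)$ be the
annulus that retracts to $I$. We say that a character \emph{winds} along an
edge if its restriction to $A(I)$ is nontrivial for every such interval $I$.

We recall the uniformization of $J$ from \cite{BL,BR}. We have
$J^\an=\mathcal G^\an/\Lambda$, where $\Lambda=H_1(\Sigma,\ZZ)$ and
$\mathcal G$ is an extension of an abelian scheme over $\mathcal O_v$ by the
torus $\TT=H^1(\Sigma,\GG_m)$. The torsion points of $\TT$ correspond to the
characters that come from topological covers of $\Sigma$. A cycle
$\lambda=\sum\lambda_ee$ is embedded in $\mathcal G(K_v)$ as
$\pi^\lambda u(\lambda)$, where $\pi^\lambda\in\TT$ is the class of the
cocycle $e\mapsto\pi^{\lambda_e}$ and $u(\lambda)\in\mathcal G(\mathcal O_v)$.
This decomposition is due to Raynaud \cite{Raynaud}. We write $\hat T$ for the
full Tate module.

\begin{lemma}\label{lem:twist}
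There is an element $\sigma_v$ of the inertia group at $v$, fixing all roots
of unity, with the following properties.

\textup{(a)} For every $\chi$, the character ${}^{\sigma_v}\chi/\chi$ comes
from a cocycle on $\Sigma$ supported on edges along which $\chi^{60}$ winds.

\textup{(b)} The group $(\sigma_v-1)\hat TJ$ is an open subgroup of
$\hat T\TT$.
\end{lemma}

\begin{proof}
Let $L$ be generated over $K_v^{\mathrm{ur}}$ by the roots of unity and all
division points of $u(\Lambda)$ in $\mathcal G$. The $1$-motive
$u:\Lambda\to\mathcal G$ is defined over $\mathcal O_v$, so
$L/K_v^{\mathrm{ur}}$ is cut out by a crystalline $p$-adic representation $V$.

We claim that the Kummer homomorphism $\Gal(\bar K_v/L)\to\hat\ZZ(1)$ of $\pi$
has open image. This is clear away from $p$, since $L/K_v^{\mathrm{ur}}$ has
finite tame degree. If the $p$-part were zero, the action of inertia on the
representation $V'=V_p(\GG_m/\pi^\ZZ)$ would factor through its action on $V$.
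By Sen's theorem \cite{Sen}, the image of inertia in a Hodge--Tate
representation is open in its Zariski closure. So the connected algebraic
monodromy group of $V\oplus V'$ would act on $V$ with finite, hence central,
kernel. It acts on $V'$ through $\GG_a\rtimes\GG_m$, which has trivial center.
Thus $V'$ would lie in the tensor category generated by $V$ after a finite
extension. This is impossible because $V'$ is not potentially crystalline, and
the claim follows.

Choose $\sigma\in\Gal(\bar K_v/L)$ such that the roots of unity
$\zeta_n=\sigma(\pi^{1/n})/\pi^{1/n}$ generate an open subgroup of
$\hat\ZZ(1)$, and put $\sigma_v=\sigma^{60}$. Let $\chi$ correspond to
$Q\in J[n]$. A lift of $Q$ to $\mathcal G$ is an $n$th root of some
$\pi^\lambda u(\lambda)$. Hence $\sigma_vQ-Q\in\TT[n]$ is the class of the
cocycle $e\mapsto\zeta_n^{60\lambda_e}$. Every $\lambda$ occurs for some $Q$,
and $H_1(\Sigma,\ZZ)\to H^1(\Sigma,\ZZ)$ has finite cokernel. This proves (b).

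Write $Q=[D]$ and $nD=\operatorname{div}f$, so that $\chi$ is the Kummer
character of $f^{1/n}$. Retraction of divisors to $\Sigma$ is compatible with
tropicalization of $J$ \cite{BR}, and so the slopes of $\log|f|$ along $e$ are
congruent to $\pm\lambda_e$ modulo $n$. If $n\nmid60\lambda_e$, then $f^{60}$
is not an $n$th power on any $A(I)$ with $I\subset e$. This proves (a).
\end{proof}

For the rest of this section, let $\chi$ be an active character of order $n$,
put $\psi={}^{\sigma_v}\chi/\chi$, and use the notation of
Section~\ref{sec:sheets}. The map $Y^\an\to C^\an$ is a topological cover, and
we write $\Sigma_Y$ for the preimage of $\Sigma$. In \eqref{eq:HG} we use a
differential $\omega$ fixed once and for all.

\begin{lemma}\label{lem:compare}
Let $I$ be an interval occupying at least a tenth of an edge of $\Sigma_Y$
along which $\chi^{60}$ winds. If $0\ne P\in W$ is small above $A(I)$, then at
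some point of type~$3$ in $I$ we have
$$
 \bigl|\log|H|-\log|G|\bigr|\ll\log(2n\delta).
$$
\end{lemma}

\begin{proof}
Write $\alpha\preceq\beta$ for $\alpha\le(2n\delta)^{O(1)}\beta$. Since
$\psi^n=1$, the degree of $X\to C$ is at most $n^2$.

\emph{Choice of an annulus.}
Choose $l\in\{3,5\}$ different from $p$, and let $X'$ be the curve with
function field $\Kbar(X)(E[l])$. On $X'$, the curve $E$ is the pullback of the
universal curve by a map $s:X'\to X(l)$. We identify the smooth model of the
modular curve $X(l)$ at $p$ with $\mathbb P^1$, placing a cusp at infinity,
and we take for $\eta$ a generator of the Hodge bundle away from the cusps.
Both the genus of $X'$ and the degree of $s$ are $\preceq1$.

Mark on $X'$ the zeros of $ds$ and the preimages of the cusps. Shrink $I$
slightly so that its endpoints have type~2. The marked curve has a semistable
vertex set of cardinality $\preceq1$ that contains the points above these
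endpoints and the preimages under $s$ of the Gauss point. Above $A(I)$, the
function $\log|t|$ is constant on the discs and linear on the annuli of the
complement of this set. Delete from $I$ the values that it takes at the
vertices, and let $I_1$ be the longest remaining interval. A component $\Bcal$
of the preimage of $A(I_1)$ in $X'$ is then an annulus without marked points,
and $s(\Bcal)$ lies in one residue disc.

Let $z$ be a coordinate on $\Bcal$ and put $\theta=z\,d/dz$. The degree $d$ of
$\Bcal\to A(I_1)$ is $\preceq1$, and $|d|_p\le|\theta t/t|\le1$ on the
skeleton. Therefore
\begin{equation}\label{eq:omega}
 |\omega/(dz/z)|^{\pm1}\preceq1\quad\text{on the skeleton of $\Bcal$.}
\end{equation}
After scaling $z$, the annulus $\Bcal$ contains the region
$\bigl|\log|z|\bigr|\le4\epsilon$, where $1/\epsilon\preceq1$. Let
$\|\cdot\|_i$ be the supremum norm on $\bigl|\log|z|\bigr|\le i\epsilon$. The
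slopes of a rational function are bounded by its degree. So we may decrease
$\epsilon$, keeping $1/\epsilon\preceq1$, until the absolute values of $G$,
$\Delta$, $j$, $dj/\omega$ and $ds/\omega$ vary by a factor of at most $2$
along the skeleton of this region.

\emph{Integration.}
For an integer $k\ne0$ we have
$|k|_p^{-1}\exp(-|k|\epsilon)\le1/\epsilon$. Hence
\begin{equation}\label{eq:integrate}
 \|\phi\|_i\preceq\|\theta\phi\|_{i+1}\qquad(i\le3)
\end{equation}
for every analytic $\phi$ whose Laurent series has no constant term.

The group $\Gal(X'/Y)$ embeds in $B\times\mathrm{SL}_2(\FF_l)$, and the
exponent of the second factor divides $60$. Since $\chi^{60}$ winds, some
$60$th power $a$ in the stabilizer of $\Bcal$ has $\zeta=\chi(a)\ne1$. This
element fixes $s$ and preserves the norms $\|\cdot\|_i$, and $y=\log P$
satisfies $ay=\zeta y$. If $a\phi=\zeta\phi$, and $\phi_1$ is $\phi$ minus its
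constant term, then $\phi=(a\phi_1-\phi_1)/(\zeta-1)$. Since
$|\zeta-1|\ge1/p$, the estimate \eqref{eq:integrate} holds for every such
eigenfunction $\phi$.

Put $\mu_1=\mu(P)/(dz/z)^2$. We claim that
\begin{equation}\label{eq:claim}
 \|y\|_1\preceq\|\mu_1\|_3 ,
\end{equation}
where over a cuspidal disc we replace $\eta$ by the canonical differential of
the Tate curve.

Suppose first that $s(\Bcal)$ lies in a cuspidal disc. The periods are spanned
by $1$ and $\log q$, so $\mu_1=\kappa\,\theta(\theta y/\kappa)$ with
$\kappa=\theta q/q$. The function $\kappa$ is invertible, and
$|\kappa|=|\theta j/j|$ varies by a factor $\preceq1$. Both $y$ and
$\theta y/\kappa=q\,dy/dq$ are $\zeta$-eigenfunctions. Two applications of
\eqref{eq:integrate} give \eqref{eq:claim}.

Suppose next that the disc is not cuspidal. Subtract from $s$ the constant
term of its Laurent series. Then $s$ is a coordinate on the disc, and
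$$
 \|s\|_2\le\exp(-\epsilon),\qquad\|s\|_2\preceq\|\theta s\|_3 .
$$
The solutions $\varpi_1=1+O(s^2)$ and $\varpi_2=s+O(s^2)$ of the
Picard--Fuchs equation converge on the whole disc \cite[\S3]{Katz}. Their
Wronskian $D$ has no zeros, so $|D|=1$. For a second order equation with these
properties, the theorem of Dwork and Robba \cite{DR} bounds the coefficient of
$s^k$ in $\varpi_i$ by $k$ in absolute value, for $k\ge1$. Thus
$\|\varpi_1\|_2\preceq1$ and $\|\varpi_2\|_2\preceq\|\theta s\|_3$. Define
analytic functions $\phi_1,\phi_2$ on $\Bcal$ by
$$
 y=\phi_1\varpi_1+\phi_2\varpi_2,\qquad dy=\phi_1\,d\varpi_1+\phi_2\,d\varpi_2 .
$$
They are $\zeta$-eigenfunctions, and variation of constants gives
$$
 \theta\phi_1=-\frac{\varpi_2\mu_1}{D\,\theta s},\qquad
 \theta\phi_2=\frac{\varpi_1\mu_1}{D\,\theta s}.
$$
As $|\theta s|$ varies by a factor $\preceq1$, we again obtain
\eqref{eq:claim} from \eqref{eq:integrate}.

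\emph{Conclusion.}
In both cases $|\mu_1|$ varies by a factor $\preceq1$ along the skeleton, by
\eqref{eq:omega} and our choice of $\epsilon$. In the cuspidal case this uses
$|\Delta|=|j|^{-1}$. So \eqref{eq:claim} gives $|y|\preceq|\mu_1|$ at every
point of the skeleton with $\bigl|\log|z|\bigr|\le\epsilon$.
Proposition~\ref{prop:manin}(c) gives $|\mu_1|\le c_0|y|$. The lemma now
follows from \eqref{eq:omega}.
\end{proof}

\begin{proposition}\label{prop:degenerate}
If $\chi$ is active of order $n$, then the order $m$ of
${}^{\sigma_v}\chi/\chi$ satisfies $m\ll N+\log n$.
\end{proposition}

\begin{proof}
Remove from $C^\an$ one point of type~3 in the middle third of each edge along
which $\chi^{60}$ winds. By Lemma~\ref{lem:twist}(a), the cover $Y$ splits
over what remains into the $m$ translates of a sheet $U$. We have
${}^{\sigma_v}\psi=\psi$. Any lift of $\sigma_v$ acts on $\Sigma_Y$ as a deck
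transformation, so some lift acts trivially on $\Sigma_Y$ and therefore
preserves $U$. By Proposition~\ref{prop:local} and \eqref{eq:onepoint},
$$
 b=\dim W/W(\overline U)\le4g+3|S|+|\partial U|\ll N.
$$
Let $P$ be the vector given by Proposition~\ref{prop:sparse}. Call a translate
of $U$ \emph{good} if $P$ is small above its closure, and \emph{bad}
otherwise. There are at most $b$ bad sheets. Let $y_1,\dots,y_k$ be the cut
points that separate a good sheet from a bad one, so that $k\ll b$. Put
$u=\log|H|$ and $w=\log|G|$.

Orient the edge through $y_i$ from the good side to the bad side. By
Lemma~\ref{lem:compare} there are points $x_i<x_i'<y_i$ of type~3 on this
edge, at distance $\gg1$ from each other, at which $|u-w|\ll\log(2n\delta)$.
On the good side $u$ is convex, because $H$ is analytic. The slopes of $w$
there are at most $w'(y_i)+O(\delta)$, because $G$ has $O(\delta)$ poles on a
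sheet. Comparing difference quotients between $x_i$ and $x_i'$ gives
\begin{equation}\label{eq:flux}
 u'(x_i)\le w'(y_i)+O(\delta+\log n).
\end{equation}

We sum over $i$ and apply \eqref{eq:slope} twice. The sum $\sum u'(x_i)$
counts the zeros of $H$ on the union of the good sheets, with the annuli
between $x_i$ and $y_i$ removed. This region contains at least $m-b-k$ whole
sheets, each carrying at least $\delta$ zeros. The sum $\sum w'(y_i)$ is the
number of poles minus the number of zeros of $G$ on the bad sheets, so it is
at most $O(b\delta)$. Hence
$$
 (m-b-k)\,\delta\le O\bigl(b(\delta+\log n)\bigr).
$$
Since $k\ll b\ll N\le\delta$, this gives $m\ll N+\log n$.
\end{proof}

\section{Covers of Prime Power Degree}\label{sec:primary}

In this section $C$ is arbitrary. Put $T=\operatorname{Hom}(\Pi,\ZZ_p)$, with
its lattice norm, and enlarge $K$ so that $G_K$ acts trivially on $T/p^2T$.
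Fix compatible primitive roots of unity $\zeta_{p^k}$. For $\xi\in T$, let
$\xi_k$ be the character $\zeta_{p^k}^{\,\xi}$. It is the Kummer character of a
$p^k$th root of a function $f_k\in F^*$ whose divisor is divisible by $p^k$.

Fix a place above $p$ and extend $\Ccal$ to the integers of $\CC_p$. Locally
on $\Ccal$ we can multiply $f_k$ by a $p^k$th power to make it invertible on
the generic fiber. Then $df_k/f_k$ is a section of the dualizing sheaf, well
defined modulo $p^k$. These sections patch, and in the limit they give a
holomorphic differential $\omega_\xi$ that is $\ZZ_p$-linear in $\xi$.

At a point $x$ of type 2 or 3, normalize the norm $\|\cdot\|_x$ on
differentials so that the largest value of $\|dh/h\|_x$ is $1$. This norm is
unchanged by unramified extension of $\Hcal(x)$. On $\Sigma$ it is the norm
defined by the dualizing sheaf, and $\|dz/z\|_x=1$ on the skeleton of any
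annulus with coordinate $z$. By construction,
\begin{equation}\label{eq:HT}
 \|df_k/f_k-\omega_\xi\|_x\le p^{-k}.
\end{equation}

\begin{lemma}\label{lem:HT}
There are finitely many pairs $(v,\sigma_0)$, with $v$ a place of $\Kbar$
above $p$ and $\sigma_0$ in the wild inertia group at $v$, such that every
$\xi\in T\setminus pT$ satisfies, for one of these pairs,
$$
 \|(\sigma_0-1)\xi\|\gg1\qquad\text{and}\qquad
 \|\omega_\xi\|_x\gg1\quad\text{for all $x\in\Sigma$.}
$$
\end{lemma}

\begin{proof}
We first show that inertia at $v$ fixes $\xi$ if $\omega_\xi=0$. On a formal
fiber of $\Ccal$, with coordinate $t$, we may take $f_k=t^{a_k}h_k$. Here
$a_k=0$ if the fiber is a disc, $|h_k-1|<1$, and $h_k=1$ at a fixed point. We
have $a_{k+1}\equiv a_k\pmod{p^k}$, and $h_{k+1}/h_k$ is the $p^k$th power of
a function normalized in the same way as $h_k$. So $a_k\to a\in\ZZ_p$, and
$h_k\to h$ uniformly on compact sets, with $h/h_k$ a $p^k$th power. Now
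$\omega_\xi=a\,dt/t+dh/h$. If this vanishes, then $a=0$ and $h=1$, so the
cover defined by $\xi_k$ splits over every formal fiber. Its group then acts
freely on the normalization of $\Ccal$ in the cover. Thus the cover comes from
an \'etale cover of the special fiber, and inertia fixes $\xi_k$.

The vectors fixed by all inertia groups above $p$ form a $G_K$-stable
sublattice of $T$. Its determinant is unramified above $p$, so has finite
order by class field theory. By Weil's theorem on the absolute values of
Frobenius eigenvalues, the sublattice is zero. Since $G_K$ acts on $T$ through
a pro-$p$ group, there are finitely many wild inertia elements $\sigma_0$ with
no common nonzero fixed vector. This gives the first inequality.

The kernel of $\xi\mapsto\omega_\xi$ lies in the kernel of $\sigma_0-1$, so
$\omega_\xi$ is bounded below in any fixed norm. Finally, the norms
$\|\cdot\|_x$ for $x\in\Sigma$ are uniformly equivalent on holomorphic
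differentials, because on each edge finitely many Laurent coefficients
determine such a differential.
\end{proof}

\begin{proposition}\label{prop:primary}
If $\chi$ is active and its $p$-part has order $p^h$, then $p^h\ll N^{6g}$.
\end{proposition}

\begin{proof}
Put $b=4g+3|S|$. Let $k$ be the least integer with $p^k\ge c_1b$, and suppose
that $h\ge6gk+c_2$. We derive a contradiction if the constants $c_1$ and $c_2$
are large enough.

Write the $p$-part of $\chi$ as $\xi_h$ with $\xi\notin pT$, and choose
$(v,\sigma_0)$ by Lemma~\ref{lem:HT}. By semistability, $\sigma_0$ fixes all
characters of order prime to $p$. Since $\sigma_0\equiv1\pmod{p^2}$ on $T$, we
have $\|(\sigma_0^{p^i}-1)\xi\|=p^{-i}\|(\sigma_0-1)\xi\|$. So for a suitable
$i=h-3k-O(1)\ge3k$, the element $\sigma_1=\sigma_0^{p^i}$ satisfies
$$
 {}^{\sigma_1}\chi=\chi\psi_1,\qquad{}^{\sigma_1}\psi_1=\psi_1,
 \qquad\text{with $\psi_1$ of order $p^{3k}$.}
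$$
Let $W_1$ be the sum of the spaces $M_{\chi\psi_1^a}$.

The complement of $\Sigma$ is a disjoint union of open unit discs. We use them
to assign a radius to each point, giving radius $1$ to the points of $\Sigma$.
Fix $\rho\notin p^\QQ$ with $p^{-3k-2}<\rho<p^{-3k-1}$, and call an open
subdisc of radius $\rho$ a \emph{$\rho$-disc}. The binomial series shows that
$\psi_1$ is trivial on a neighborhood of the closure of each $\rho$-disc. The
differential $\omega_\xi$ has $2g-2$ zeros, so
$\|\omega_\xi\|_x\gg\rho^{2g-1}$ at points of radius at least $\rho/2$. At
these points, for $c_2$ large,
\begin{equation}\label{eq:wild}
 p^h\|\omega_\xi\|_x>c_0\,p^{3k+2}.
\end{equation}

Let $x$ have type~2 and radius greater than $\rho$. The character $\xi_{h'}$
with $h'=h-3k-2$ is ramified at $x$. Otherwise $f_{h'}$ would be a $p^{h'}$th
power in an unramified extension of $\Hcal(x)$, and \eqref{eq:HT} would give
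$\|\omega_\xi\|_x\le p^{-h'}$, contrary to \eqref{eq:wild}. So there is an
inertia element $\gamma$ at $x$ such that $\gamma^{12p^{3k}}$ acts on $W_1$ as
a scalar different from $1$. By Lemma~\ref{lem:small}(d), all of $W_1$ is
small above $x$. Parts (a) and (c) of that lemma now show that $W_1$ is small
outside the $\rho$-discs.

Let $\Dcal$ be the set of $\rho$-discs above which some vector of $W_1$ is not
small. Since $W_1$ is $\Pi$-stable, this failure occurs on every sheet above
such a disc. Proposition~\ref{prop:local}, applied to $\chi$ and $\psi_1$,
gives $|\Dcal|\le b\le p^k$. The element $\sigma_1$ permutes $\Dcal$ with
orbits of $p$-power length, so $\sigma_1^{p^k}$ fixes each disc of $\Dcal$.

Now put $\psi=\psi_1^{p^{2k}}$, which has order $m=p^k$, and use the notation
of Section~\ref{sec:sheets}. A lift of $\sigma_1^{p^k}$ commutes with
$\Gal(Y/C)$, so it acts by a translation on the $m$ discs of $Y$ above each
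disc of $\Dcal$. Its $m$th power $\sigma$ fixes all these discs, and
${}^\sigma\chi=\chi\psi$. Let $U$ consist of one disc of $Y$ above each disc
of $\Dcal$. Then $W=W(\partial U)$, because $W\subset W_1$.
Propositions~\ref{prop:local} and~\ref{prop:sparse} give a nonzero $P\in W$
that is small outside a union $\Omega$ of at most $b$ translates of $U$.

Form $H$ and $G$ with $\omega=\omega_\xi$. Near a boundary point of $\Omega$,
take an annular coordinate $z$ and put $\theta=z\,d/dz$. The eigenfunction
$y=\log P$ is the product of $f_h^{1/p^h}$, a root of order prime to $p$ of a
rational function, and a meromorphic function on the annulus. By \eqref{eq:HT}
and \eqref{eq:wild}, the function $\beta=\theta y/y$ satisfies
$|\beta|=p^h\|\omega_\xi\|_x>c_0$ on the skeleton. We have
$\theta^2y/y=\beta^2+\theta\beta$, so Proposition~\ref{prop:manin}(c) gives
$\|\Lcal y/y\|_x=|\beta|^2$. Thus $|G|=p^{24h}|H|$ there, and $\log|G|$ and
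$\log|H|$ have the same slope at every boundary point of $\Omega$.

By \eqref{eq:slope}, the number of zeros of $H$ outside $\Omega$ is at most
the number of poles of $G$ in $\Omega$. Hence $(m-b)\delta\le O(b\delta)$,
with a constant depending only on $g$. This contradicts $m\ge c_1b$ when $c_1$
is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primary}]
The first assertion is Proposition~\ref{prop:primary}. There are $p^{2gh}$
characters of order dividing $p^h$, so the second follows from
Proposition~\ref{prop:orbits}.
\end{proof}

\section{A Uniform Bound for the Rank}

Suppose that $J$ is $r$-degenerate, with places $v_1,\dots,v_r$. Enlarge $K$
so that all endomorphisms of $J$ are defined over $K$. By Serre's independence
theorem \cite{SerreInd}, after a further finite extension the image of $G_K$
in $\prod_\ell\operatorname{Aut}(T_\ell J)$ is the product of its projections.
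Let $\sigma_i=\sigma_{v_i}$ be given by Lemma~\ref{lem:twist}.

\begin{lemma}\label{lem:finite}
The group
$$
 Z=\{Q\in J(\Kbar)_{\mathrm{tors}}:(\sigma_i-1)\tau Q=0
 \text{ for all $i$ and all $\tau\in G_K$}\}
$$
is finite.
\end{lemma}

\begin{proof}
It suffices to bound the order of a finite $G_K$-stable subgroup $Z'$ of the
image of $Z$ in a simple quotient $J'$ of $J$. Choose $i$ such that the toric
part $\TT'$ of $J'$ at $v_i$ has positive dimension $t$. By
Lemma~\ref{lem:twist}(b), the group $(\sigma_i-1)\hat TJ'$ has finite index
$d_1$ in the saturated submodule $\hat T\TT'$ of $\hat TJ'$.

By Faltings \cite{Faltings}, a $K$-isogeny class contains only finitely many
isomorphism classes. So there is an isogeny $J'/Z'\to J'$ whose degree $d$ is
bounded independently of $Z'$. The resulting endomorphism $\phi$ of $J'$
satisfies $d\ker\phi\subset Z'$. Hence $d(\sigma_i-1)$ kills $\ker\phi$, which
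means that $d\phi^{-1}(\sigma_i-1)$ preserves $\hat TJ'$. It follows that
$dd_1\phi^{-1}$ preserves $\hat T\TT'$, and so the determinant of $\phi$ on
the cocharacter lattice of $\TT'$ is at most $(dd_1)^t$ in absolute value.
Since $\operatorname{End}(J')\otimes\QQ$ is a division algebra, that absolute
value is $(\deg\phi)^{t/(2\dim J')}$. Thus $|Z'|\le\deg\phi$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q$ be the torsion point corresponding to an active character of order
$n$. Let $m_i$ be the least common multiple, over $\tau\in G_K$, of the orders
of $(\sigma_i-1)\tau Q$. By independence, a single $\tau$ maximizes all
primary parts of this order at once, so $m_i$ is itself one of these orders.
The point $\tau Q$ also corresponds to an active character of order $n$, and
$\sigma_i$ fixes the roots of unity. Proposition~\ref{prop:degenerate}
therefore gives $m_i\ll N+\log n$. Since $m_1\cdots m_rQ\in Z$, we obtain
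$$
 n\le|Z|\,m_1\cdots m_r\ll(N+\log n)^r,
$$
and hence $n\ll N^r$.

The bound for $\rank E(K(C'))$ now follows from
Proposition~\ref{prop:orbits}. So does the bound for $\rank E(\Fab)$, because
at most $\sum_{d\le x}d^{2g}\le x^{2g+1}$ characters have order at most $x$.
\end{proof}

\section{Multiplication Towers over an Elliptic Base}

We finish with a more complete form of Theorem~\ref{thm:elliptic}.

\begin{theorem}
Let $C/K$ be an elliptic curve whose $j$-invariant is not an algebraic
integer. There is a constant $c=c(C/K)$ such that the following hold for every
elliptic surface $\Ecal\to C$ over $K$ with nonconstant $j$-invariant.
\begin{itemize}
\item[\upshape(a)] For all $n\ge1$,
$$\rank E(K_n)\le cN\cdot\#\{d:d\mid n,\ d\le cN\}.$$
\item[\upshape(b)] For all $x\ge1$,
$$\frac1x\sum_{n\le x}\rank E(K_n)\ll N\log2N.$$
\item[\upshape(c)] The rank of $E$ over $\bigcup_n\Kbar K_n$ is $O(N^4)$.
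\end{itemize}
\end{theorem}

\begin{proof}
The curve $C$ has potentially multiplicative reduction at some place. So it is
$1$-degenerate and has no complex multiplication. By Serre's open image
theorem \cite{SerreOpen}, the index of the image of $G_K$ in
$\mathrm{GL}_2(\ZZ/n\ZZ)$ is bounded independently of $n$. For $d\mid n$, the
characters of $C[n]$ of exact order $d$ form one orbit under
$\mathrm{GL}_2(\ZZ/n\ZZ)$. As in \cite{Silverman}, they therefore form a
bounded number of orbits under $G_K$. Theorem~\ref{thm:main} with $g=r=1$
gives (a) and (c). Each $d$ divides at most $x/d$ integers $n\le x$, so (a)
bounds the average in (b) by $cN\sum_{d\le cN}1/d$.
\end{proof}

\end{document}
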